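\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calX}{\mathcal{X}}
\DeclareMathOperator{\Pic}{Pic}
\numberwithin{figure}{section}
\numberwithin{table}{section}

\begin{document}

\title[Projective Kulikov Models of K3 Surfaces]{Projective Kulikov Models of K3 Surfaces Polarised by an Arbitrary Lattice}
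\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the projective Kulikov models of every Type II degeneration of algebraic K3 surfaces, in terms of explicit linear inequalities on the Coxeter chamber of $H\oplus E_8\oplus E_8$. In particular, for any Picard lattice and any cusp, we determine which deformation types of central fibre occur in projective Tyurin degenerations. We also show that all Kulikov models of a degeneration with infinite monodromy are projective if and only if it has Type II and Picard rank $18$. Both results extend a theorem of Doran, Prebble, and Thompson on a single lattice of rank $18$.
\end{abstract}

\maketitle

\section{Introduction}

The central fibre of a Type II Kulikov degeneration of K3 surfaces $\calX\to\Delta$ is a chain of surfaces meeting along elliptic curves. When the chain consists of just two rational surfaces, $\calX$ is called a Tyurin degeneration. Flopping a curve in the central fibre produces another Kulikov model of the same family, and our aim is to decide which of these models are projective.

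Two lattices are attached to such a degeneration: the Picard lattice $L$ of a very general fibre, and the rank $2$ isotropic lattice $I\subset L^\perp$ which specifies a cusp of the moduli space. Together they give an embedding of $L$ into
\[I^\perp/I\cong M:=H\oplus E_8\oplus E_8.\]
Doran, Prebble, and Thompson \cite{DPT} asked how far this data controls the components of a projective Tyurin degeneration.
\smallskip

Shepherd-Barron \cite{SB} proved that a polarisation always extends to a nef line bundle on some Kulikov model, and the projective Tyurin degenerations have been classified for a few individual lattices. For $L=\langle2\rangle$, Friedman \cite[Section 5]{Fri84} found essentially one for each cusp. The lattice $\langle4\rangle$ was studied by Jones \cite{Jones}, and a classification for $\langle2\rangle$, $\langle4\rangle$, and $H$ is given by Doran, Jones, Pichon-Pharabod, and Thompson \cite{DJPT}. At the other extreme, for $L=M$ there are $11$ possible central fibres, and the main theorem of \cite{DPT} realises each of them projectively by explicit equations.

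We give the classification for every lattice and every cusp, and for chains of any length. In the Tyurin case there are $21$ labelled deformation types $v$ of central fibre, which we call \emph{shapes}; forgetting the labels leaves the $11$ types of \cite{DPT}. To each shape we attach an explicit open cone $\Omega_v\subset M\otimes\bR$. The projective models of shape $v$ then correspond bijectively to the connected components of the intersection of $\Omega_v$ with the ample cone of a very general fibre, once certain root hyperplanes have been removed. So, provided there is a projective model at all, \emph{the shape $v$ occurs if and only if $L\otimes\bR$ meets $\Omega_v$}. It follows that in every Picard rank from $1$ to $18$ there is a single family whose projective models realise all $11$ types.

The stronger feature of the examples in \cite{DPT}, that no flop destroys projectivity, turns out to characterise rank $18$. We prove that \emph{all Kulikov models of an algebraic degeneration of Type II or III are projective if and only if it has Type II and Picard rank $18$}. In particular, every Type III degeneration has a non-projective model, even in Picard rank $19$. We do not classify the projective models in Type III; for the rank $19$ family with two triple points this was done by Hulek and Liese \cite{HL}.
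\smallskip

Our method in Type II adapts the Weyl group action on blow-down structures of a rational surface, studied by Looijenga \cite{Loo} and Harbourne \cite{Har}. Once curves are allowed to pass between components, the Weyl groups of the two rational surfaces combine to give the whole reflection group of $M$. The extra hyperplanes which bound the cones $\Omega_v$ appear already in the rational curve fan of Alexeev, Brunyate, and Engel \cite{ABE}, and a link between that work and flops of Tyurin degenerations was suggested in the introduction to \cite{DPT}. The argument in Type III rests on the classification of Friedman and Scattone \cite{FS}.
\smallskip

The paper is arranged in the following way. Section \ref{sec:background} defines the cones $\Omega_v$ and recalls the facts that we need about Kulikov models. Section \ref{sec:II} proves the classification (Theorem \ref{thm:class}) and draws out its consequences for Tyurin degenerations. Section \ref{sec:all} proves the characterisation of rank $18$ (Theorem \ref{thm:all}).

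\section{Background}\label{sec:background}

\subsection{Lattice theory}

Let $N$ be the lattice with orthogonal basis $l,l',e_1,\ldots,e_{18}$, where $l^2=l'^2=1$ and $e_i^2=-1$. Set
\[\xi=3l-3l'-e_1-\cdots-e_{18},\qquad e_0=l-e_1-e_2,\qquad e_{19}=-l'-e_{17}-e_{18},\]
so that $e_i\cdot\xi=1$ for $0\le i\le19$. The vector $\xi$ is primitive, isotropic, and characteristic. Hence $\xi^\perp/\bZ\xi$ is even and unimodular of signature $(1,17)$, and we identify it with $M$. The roots (vectors of square $-2$)
\[E_0=e_0-e_3,\qquad E_i=e_i-e_{i+1}\ \ (1\le i\le17),\qquad E_{18}=e_{16}-e_{19}\]
form a chain $E_1,\ldots,E_{17}$ with $E_0$ attached to $E_3$ and $E_{18}$ attached to $E_{15}$, as in \cite{DPT}. They span $M$, subject to the single relation
\begin{equation}\label{eq:rel}
\begin{split}
&3E_0+2E_1+4E_2+6E_3+5E_4+4E_5+3E_6+2E_7+E_8\\
&\quad=3E_{18}+2E_{17}+4E_{16}+6E_{15}+5E_{14}+4E_{13}+3E_{12}+2E_{11}+E_{10}.
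\end{split}
\end{equation}
Each side of this relation is a nonzero isotropic vector.

Let $M^+\subset M_\bR$ be the component of $\{h^2>0\}$ containing $l+l'$, and let $W$ be the group generated by reflections in the roots of $M$. By Vinberg \cite{Vin}, every $W$-orbit in $M^+$ meets
\[C=\{h\in M^+ : h\cdot E_i\ge0\text{ for all }i\}\]
exactly once. The isometries preserving $M^+$ are generated by $W$ and the \emph{reversal} $E_i\mapsto E_{18-i}$, which is induced by $l\leftrightarrow l'$ and $e_i\mapsto-e_{19-i}$. For $h\in M^+$ we put $a_i=a_i(h)=w(h)\cdot E_i$, where $w\in W$ is chosen with $w(h)\in C$.

\begin{definition}
A \emph{shape} is one of the $21$ symbols $0,1,\ldots,18,\overline1,\overline{17}$. Shapes are partially ordered by $0<1<\cdots<18$, together with $\overline1<2$ and $16<\overline{17}$. We label the edges of this order as in Figure \ref{fig:shapes}. For each shape $v$, let $\Omega_v\subset M^+$ be the open $W$-invariant cone defined by the last column of Table \ref{tab:cones}.
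\end{definition}

\begin{figure}[ht]
\begin{tikzpicture}[xscale=1.35,thick]
\node (a) at (0,0) {$0$}; \node (b) at (1,0) {$1$};
\node (c) at (2,0) {$2$}; \node (d) at (3,0) {$3$};
\node (e) at (4.5,0) {$15$}; \node (f) at (5.5,0) {$16$};
\node (g) at (6.5,0) {$17$}; \node (h) at (7.5,0) {$18$};
\node (p) at (1,-1) {$\overline1$}; \node (q) at (6.5,-1) {$\overline{17}$};
\draw (a)--node[above]{$e_1$}(b); \draw (b)--node[above]{$e_2$}(c);
\draw (c)--node[above]{$e_3$}(d); \draw[dashed] (d)--(e);
\draw (e)--node[above]{$e_{16}$}(f); \draw (f)--node[above]{$e_{17}$}(g);
\draw (g)--node[above]{$e_{18}$}(h);
\draw (p)--node[below right]{$e_0$}(c); \draw (f)--node[below left]{$e_{19}$}(q);
\end{tikzpicture}
\caption{The shapes, increasing from left to right.}\label{fig:shapes}
\end{figure}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|}
\hline
Shape $v$ & Condition $(v)$ on a lift $x$ & Definition of $\Omega_v$\\
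\hline
$0$ & $x_1<0<x_0+x_1+x_2$ & $a_0>2a_1+a_2$\\
$1$ & $x_2<0<\min(x_1,\,x_0+x_2)$ & $a_1>0,\ a_0>a_2$\\
$\overline1$ & $x_0<0<x_0+x_2$ & $a_2>a_0$\\
$2$ & $x_3<0<\min(x_0,x_2)$ & $a_0>0,\ a_2>0$\\
$3\le d\le15$ & $x_{d+1}<0<x_d$ & $a_d>0$\\
\hline
\end{tabular}
\smallskip
\caption{The rows for $18,17,\overline{17},16$ are obtained from the first four by $x_i\mapsto-x_{19-i}$ and $a_i\mapsto a_{18-i}$.}\label{tab:cones}
\end{table}

A \emph{lift} of $h\in C$ is a preimage $x\in\xi^\perp\otimes\bR$, and we write $x_i=x\cdot e_i$.

\begin{lemma}\label{lem:lifts}
Let $h\in C$.
\begin{enumerate}[(i)]
\item The lifts of $h$ satisfying $(v)$ form an open interval, which is nonempty if and only if $h\in\Omega_v$.
\item If lifts $x,x'$ satisfy $(v),(v')$, then $v$ and $v'$ are comparable. If $v<v'$, then $x\cdot e<0<x'\cdot e$ for every edge $e$ between them, so $x'-x\in\bR_{>0}\xi$.
\item A lift with all $x_i\ne0$ satisfies one of the conditions $(v)$, provided that
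\begin{equation}\label{eq:mov}
\min(x_0+x_2,\ x_0+x_1+x_2)>0>\max(x_{17}+x_{19},\ x_{17}+x_{18}+x_{19}).
\end{equation}
\item The vector $h$ lies in at least one $\Omega_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adding $s\xi$ to $x$ adds $s$ to every $x_i$, and
\[x_0-x_3=a_0,\qquad x_i-x_{i+1}=a_i\ \ (1\le i\le17),\qquad x_{16}-x_{19}=a_{18}\]
are all non-negative. Eliminating $s$ gives (i). Incomparable shapes impose opposite inequalities on $a_0-a_2$ or on $a_{18}-a_{16}$, and the rest of (ii) follows from the ordering of the $x_i$.

For (iii), let $d$ be the number of positive terms among $x_1,\ldots,x_{18}$. By reversal we may assume $d\le9$. Then $(d)$ holds if $x_0>0$, and $(\overline1)$ holds if $x_0<0$.

If $h$ lies in none of $\Omega_0,\Omega_1,\Omega_{\overline1},\Omega_2$, then $a_0=a_2=0$. So if (iv) fails, $h$ is orthogonal to the nonzero isotropic vector $E_0+E_2+2(E_3+\cdots+E_{15})+E_{16}+E_{18}$. This contradicts $h^2>0$.
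\end{proof}

\subsection{Kulikov degenerations}\label{sec:kulikov}

A \emph{Kulikov degeneration} is a proper morphism $\pi\colon\calX\to\Delta$ from a complex manifold with trivial canonical bundle to a disc, whose fibres $X_t$ for $t\ne0$ are smooth K3 surfaces, and whose central fibre $X_0$ is a reduced normal crossings divisor with smooth K\"ahler components. We shrink $\Delta$ freely. We do not require $\calX$ to be K\"ahler, as flops need not preserve this property. We call $\calX$ \emph{algebraic} if it carries a line bundle of positive square on $X_t$. It is projective precisely when it carries a line bundle that is ample on every component of $X_0$.

A \emph{model} of $\calX$ is a Kulikov degeneration $\calX'$ with a bimeromorphic map $\calX\dashrightarrow\calX'$ over $\Delta$ which is an isomorphism over the punctured disc. Two models are identified if the induced map between them is an isomorphism. Since the canonical bundles are trivial, all models are isomorphic in codimension one. This identifies their components, their line bundles, and the sections of those bundles. In particular, two models on which the same line bundle is relatively ample coincide.

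Until Section \ref{sec:all}, let $\calX$ be algebraic of Type II. We recall its structure from \cite[Section 3]{AE}. The central fibre is a chain $Y_0\cup\cdots\cup Y_k$ with elliptic double curves $D_j=Y_{j-1}\cap Y_j$; Tyurin degenerations are the case $k=1$. The double locus is anticanonical on each component. The two ends are rational, and each intermediate $Y_j$ is ruled with disjoint sections $D_j$ and $D_{j+1}$. The image of $H^2(\calX,\bZ)\to H^2(X_t,\bZ)$ is the monodromy invariant lattice. It equals $I^\perp$ for a primitive isotropic lattice $I$ of rank $2$, and the kernel is generated by the $Y_j$. Let $\widetilde\Lambda\subset\bigoplus H^2(Y_j,\bZ)$ consist of the classes whose degrees agree along each double curve. Then $H^2(\calX,\bZ)$ surjects onto $\widetilde\Lambda$, inducing an exact sequence
\[0\longrightarrow\bigoplus_{j=1}^k\bZ\xi_j\longrightarrow\widetilde\Lambda\longrightarrow\Lambda:=I^\perp/I\longrightarrow0\]
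compatible with intersection forms. Here $\xi_j$ is the class of $\calO(Y_j+\cdots+Y_k)$. It restricts to $D_j$ on $Y_{j-1}$, to $-D_j$ on $Y_j$, and to zero elsewhere.

The \emph{Picard lattice} $L$ of $\calX$ is that of a very general fibre, and its rank $\rho$ is the \emph{Picard rank}. Monodromy acts on $L$ unipotently and fixes a vector of positive square, so it acts trivially. Thus $L\subset I^\perp$, and $L$ embeds in $\Lambda$ because it is nondegenerate.

Let $\omega$ generate the relative dualising sheaf. The sheaf $R^2\pi_*\calO_\calX$ is dual to $\pi_*\omega_{\calX/\Delta}$ and commutes with base change. By the exponential sequence, a class in $H^2(\calX,\bZ)$ with image $c\in I^\perp$ therefore comes from a line bundle on $\calX$ if and only if the holomorphic function $t\mapsto c\cdot\omega_t$ vanishes identically. It comes from a line bundle on $X_0$ if and only if this function vanishes at $0$. Consequently $\Pic(\calX)_\bR$ is the preimage of $L_\bR$ in $\widetilde\Lambda_\bR$, and the image $P\supset L$ of $\Pic(X_0)$ in $\Lambda$ is the same for all models.

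\begin{definition}
Let $A\subset L_\bR$ be the ample cone of a very general fibre, and let
\[A^\circ=\{h\in A : h\cdot\alpha\ne0\text{ for every root }\alpha\in P\}.\]
For a model $\calX'$, let $A(\calX')\subset A$ be the image of the cone of classes in $\Pic(\calX')_\bR$ that are ample on every component of $X_0'$.
\end{definition}

The cone $A(\calX')$ is open and convex, and it is nonempty exactly when $\calX'$ is projective. If $P=L$, then $A^\circ=A$.

\subsection{Flops}\label{sec:flops}

We use two standard modifications; see \cite{BR,FM}.
\begin{enumerate}[(a)]
\item A $(-1)$-curve on a component, meeting the double locus transversally in one point, may be flopped. This contracts it and blows up the adjacent component at that point. A class of degree $a$ on the old curve has degree $-a$ on the new one.
\item Let $\Gamma$ be a $(-2)$-curve in the smooth locus of the central fibre of a one-parameter family of surfaces. If $\Gamma$ does not deform to the nearby fibres, it may be flopped. The fibres are unchanged, and the restriction of each class to the central fibre changes by the reflection in $\Gamma$.
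\end{enumerate}
By adjunction, a curve of negative self-intersection on a component, not contained in the double locus, is either a $(-1)$-curve as in (a) or a $(-2)$-curve disjoint from the double locus.

\section{Type II degenerations}\label{sec:II}

\begin{definition}
The \emph{shape} of a model is the sequence $\bv=(v_1,\ldots,v_k)$ defined by $(D_j|_{Y_{j-1}})^2=9-v_j$. We write $\overline1$ in place of $1$ if $Y_0$ is $\bF_0$ or $\bF_2$, and $\overline{17}$ in place of $17$ if $Y_k$ is $\bF_0$ or $\bF_2$.
\end{definition}

Thus the components of a Tyurin degeneration of shape $d$ have degrees $9-d$ and $d-9$. The surfaces $(V_d,V_{18-d})$ and $(\overline V_1,V_{17})$ of \cite{DPT} have shapes $d$ and $\overline1$.

\subsection{Frames}

Call a model \emph{plain} if its intermediate components are $\bP^1$-bundles; this is automatic for $k=1$. In a plain model, a $(-1)$-curve on $Y_0$ flops to a component of a reducible fibre of $Y_1$. The other component of that fibre may be flopped to $Y_2$, and so on. After $j$ such flops we say that the curve has been \emph{moved} to $Y_j$. Then $Y_j$ has been blown up at a point of $D_j$, and $Y_1,\ldots,Y_{j-1}$ are again $\bP^1$-bundles.

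Suppose that in a plain model we have expressed $Y_0$ and $Y_k$ as iterated blow-ups of $\bP^2$. The centres lie on the double curves. As $K_{Y_0}^2+K_{Y_k}^2=0$, there are $d$ and $18-d$ of them for some $d$. Let $l,l'$ be the line classes. Name the total exceptional classes, in order, $e_1,\ldots,e_d$ on $Y_0$ and $-e_{18},\ldots,-e_{d+1}$ on $Y_k$. This identifies $H^2(Y_0,\bZ)\oplus H^2(Y_k,\bZ)$ with $N$, and $(D_1,-D_k)$ with $\xi$. A class in $\xi^\perp$ extends to $\widetilde\Lambda$ by taking the appropriate multiple of a fibre on each intermediate component, and $\xi$ extends to $\sum\xi_j$. We obtain a map $\theta\colon M\to\Lambda$ preserving the forms, which is an isometry because $M$ is unimodular of the same rank.

Moving the last exceptional curve from one end to the other changes $d$ by one. By \ref{sec:flops}(a), it does not change the coordinates in $N$ of any class in $\xi^\perp$. For $d=2$ we may instead move the $(-1)$-curve $e_0$, and for $d=16$ the $(-1)$-curve $-e_{19}$. This gives $21$ plain models $\calX_v$, one of each shape $(v,\ldots,v)$. We call this collection of models, with their coordinates, a \emph{frame}. If an edge $e$ joins $v$ to $v'>v$, then $e$ is a $(-1)$-curve on $Y_0\subset\calX_{v'}$ and $-e$ is a $(-1)$-curve on $Y_k\subset\calX_v$.

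\begin{lemma}
A frame may be obtained from $\calX$ by flops, and $A\subset\theta(M^+)$.
\end{lemma}

\begin{proof}
In a reducible fibre of an intermediate $Y_j$, the component meeting $D_{j+1}$ is a $(-1)$-curve. Flopping such curves for $j=1,2,\ldots,k-1$ in turn gives a plain model. The only minimal rational surfaces with a smooth anticanonical curve are $\bP^2$, $\bF_0$, and $\bF_2$, and the blow-up of either of the last two at a point of that curve dominates $\bP^2$. So both ends dominate $\bP^2$, unless one of them is $\bF_0$ or $\bF_2$. In that case we move a $(-1)$-curve to it from the other end.

A multiple of an integral class $h\in A$ is represented by an effective divisor on $\calX_9$ containing no component of the central fibre. The class $l+l'$ is nef on each component, so $h\cdot\theta(l+l')\ge0$. Hence $h\in\theta(M^+)$.
\end{proof}

We fix one frame and use it to identify $\Lambda$ with $M$. Any other identification taking $A$ into $M^+$ differs from this one by an element of $W$ and possibly the reversal, which amounts to numbering the chain backwards.

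\begin{lemma}\label{lem:reduce}
Suppose that $h\in M^+$ has non-negative degree on every $(-2)$-curve of a very general fibre. Then a sequence of flops leads to a frame with $\theta\in W$ and $h\in\theta(C)$.
\end{lemma}

\begin{proof}
Let $r_i$ be the reflection in $E_i$. Given a frame with $h\cdot\theta(E_i)<0$, we construct a frame with isometry $\theta\circ r_i$. This suffices, since it reduces by one the finite number of root hyperplanes separating $h$ from $\theta(C)$.

By symmetry we may assume $i\le17$. Work on $\calX_{i+1}$ if $i\ge1$, and on $\calX_3$ if $i=0$. Let $p_1,p_2,\ldots\in D_1$ be the points blown up to obtain $Y_0$.

If $i\ge1$ and $p_i\ne p_{i+1}$, exchange the last two blow-ups. If $i=0$ and the divisor $p_1+p_2+p_3$ on the cubic is not cut out by a line, apply the quadratic Cremona transformation based at this subscheme. In both cases $Y_0$ acquires a new blow-down to $\bP^2$, whose line and exceptional classes are the images of the old ones under $r_i$.

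In the remaining cases $E_i$ is the class of a $(-2)$-curve on $Y_0$, namely the strict transform of the $i$th exceptional curve or of the line. This curve does not deform to nearby fibres, as $h\cdot\theta(E_i)<0$. Flop it, and keep the same blow-downs of the ends. By \ref{sec:flops}(b) the new isometry is $\theta\circ r_i$.
\end{proof}

\subsection{Ample classes}

We begin with a necessary condition for ampleness.

\begin{lemma}\label{lem:walls}
Every model $\calX'$ satisfies $A(\calX')\subset A^\circ$.
\end{lemma}

\begin{proof}
Let $y$ be ample on $X_0'$ with image $h$, and suppose that $h\cdot\alpha=0$ for a root $\alpha\in P$. Represent $\alpha$ by a line bundle $\calL$ on $X'_0$. Riemann--Roch on the components and double curves gives $\chi(\calL)=2+\frac12\alpha^2=1$. Put
\[w_j=y\cdot D_j>0,\qquad\sigma_j=\sum_{i<j}y|_{Y_i}\cdot\calL|_{Y_i}\qquad(1\le j\le k),\]
and let $w_j=\sigma_j=0$ for $j=0,k+1$. Twisting $\calL$ by $\xi_j$ adds $w_j$ to $\sigma_j$ and fixes the other $\sigma_i$. We may therefore assume $|\sigma_j|<w_j$ for $1\le j\le k$.

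By Serre duality, after possibly inverting $\calL$, it has a nonzero section. Let $Y_p,\ldots,Y_q$ be a maximal run of components on none of which this section is identically zero. The section vanishes along $D_p$ and $D_{q+1}$, where these exist. Since $h\cdot\alpha=0$, taking degrees gives $\sigma_{q+1}-\sigma_p\ge w_p+w_{q+1}$. This forces $p=0$ and $q=k$. The zero divisor of the section then has degree $0$, so $\calL$ is trivial, contradicting $\alpha^2=-2$.
\end{proof}

Given a frame and a nondecreasing sequence of shapes $\bv$, we construct a model $\calX_\bv$ of shape $\bv$. Start from $\calX_{v_k}$ and run through the edges from $v_k$ down to $v_1$. Move the corresponding $(-1)$-curves off $Y_0$ in turn, sending those for the edges between $v_j$ and $v_{j+1}$ to $Y_j$. For $k=1$ this is simply $\calX_{v_1}$.

If $h\in L_\bR\cap\theta(C)$ and $x$ is a lift of $\theta^{-1}(h)$, the classes in $\Pic(\calX)_\bR$ with image $h$ are the classes $x+\sum s_j\xi_j$. We denote such a class by $[x^1,\ldots,x^k]$, where $x^j=x+s_j\xi$. This notation does not depend on $x$.

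\begin{lemma}\label{lem:ample}
Let $h\in A^\circ\cap\theta(C)$. Suppose that $s_1<\cdots<s_k$ and that each $x^j$ satisfies $(v_j)$. Then $[x^1,\ldots,x^k]$ is ample on every component of the central fibre of $\calX_\bv$.
\end{lemma}

\begin{proof}
The sequence $\bv$ is nondecreasing by Lemma \ref{lem:lifts}(ii). Note also that a $(-2)$-curve disjoint from the double locus defines a root in $P$, so no class with image $h$ has degree zero on it.

We first show that a lift $x$ satisfying $(v)$ is ample on both ends of $\calX_v$. For $v=0,1,\overline1,2$, the cone of curves of $Y_0$ is polyhedral and lies in the cone spanned by
\[\{e_0+e_1+e_2\},\qquad\{e_1,\ e_0+e_2\},\qquad\{E_1,\ e_0+e_2\},\qquad\{E_1,\ e_0,\ e_2\},\]
respectively. We have $x\cdot E_1\ge0$, strictly if $E_1$ is effective, and $x$ is positive on the other generators. So $x|_{Y_0}$ is ample. By symmetry, this deals with all ends of degree at least $7$.

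Any other end is a blow-up of $\bP^2$ in $d\ge3$ points. Write $D$ for its double curve, $\ell$ for its line class, and $\varepsilon_i$ for its exceptional classes. The inequalities defining $C$, together with $(v)$, say that $x$ restricts to $y=b\ell-\sum m_i\varepsilon_i$ with
\[m_1\ge\cdots\ge m_d>0,\qquad b\ge m_1+m_2+m_3.\]
Put $G_j=3\ell-\varepsilon_1-\cdots-\varepsilon_j$ and $m_{d+1}=0$. Then
\begin{equation}\label{eq:decomp}
\begin{split}
y={}&(b-m_1-m_2-m_3)\ell+(m_1-m_2)(\ell-\varepsilon_1)\\
&+(m_2-m_3)(2\ell-\varepsilon_1-\varepsilon_2)+\sum_{j=3}^d(m_j-m_{j+1})G_j.
\end{split}
\end{equation}
The first three classes are nef and effective. The class $G_j$ is the pull-back of the image of $D$ on the $j$th blow-up, so it is effective and non-negative on every irreducible curve other than $D$. Moreover $G_d=D$.

The degree of $x$ on the double curve is the same on both ends, and we claim that it is positive. This is clear if one end has degree at least $7$. Otherwise take an end with $d\le9$. Every class in \eqref{eq:decomp} has positive degree on $D$, except for $G_9$, which has degree $0$. So the claim could fail only if both ends had $d=9$ and $x$ were a multiple of the double curve on each. That would give $h^2=0$.

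It follows that $y$ is nef, with $y^2\ge m_d\,y\cdot D>0$. An irreducible curve $\Gamma$ with $y\cdot\Gamma=0$ would have $D\cdot\Gamma=0$ by \eqref{eq:decomp}, and $\Gamma^2<0$ by the Hodge index theorem. It would thus be a $(-2)$-curve, which we have excluded. So $y$ is ample, by the Nakai--Moishezon criterion for real divisors.

Now consider $z=[x^1,\ldots,x^k]$ on $\calX_\bv$. Its restriction to $Y_0$ is that of $x^1$ in $\calX_{v_1}$, and its restriction to $Y_k$ is that of $x^k$ in $\calX_{v_k}$. Both are ample. Likewise $z\cdot D_j$ is the degree of $x^j$ on the double curves of $\calX_{v_j}$, which is positive.

An intermediate $Y_j$ is obtained from a $\bP^1$-bundle with disjoint sections $D_j,D_{j+1}$ by blowing up points of $D_j$. The fibrewise $\bC^*$-action lifts to $Y_j$ and degenerates any curve to a sum of these sections and fibre components. It therefore remains only to check positivity on fibre components. Let $\varphi$ be the fibre class, and let $\varepsilon_e$ be the exceptional class arising from an edge $e$ between $v_j$ and $v_{j+1}$. By \ref{sec:flops}(a),
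\[z\cdot\varphi=s_{j+1}-s_j,\qquad z\cdot\varepsilon_e=-x^j\cdot e,\qquad z\cdot(\varphi-\varepsilon_e)=x^{j+1}\cdot e.\]
These are positive by Lemma \ref{lem:lifts}(ii). Any other fibre component is a $(-2)$-curve $\varepsilon_e-\varepsilon_{e'}$, with $e'$ to the left of $e$. Its degree $x\cdot(e'-e)$ is a sum of some of the $a_i$ and is nonzero, so it is positive too.
\end{proof}

\subsection{Classification of projective models}

We can now prove the first of our two main results.

\begin{theorem}\label{thm:class}
Let $\calX$ be an algebraic Kulikov degeneration of Type II with $k$ double curves. Every projective model of $\calX$ has nondecreasing shape. For each nondecreasing $\bv=(v_1,\ldots,v_k)$, the assignment $\calX'\mapsto A(\calX')$ is a bijection from the projective models of shape $\bv$ to the connected components of
\[A^\circ\cap\Omega_{v_1}\cap\cdots\cap\Omega_{v_k}.\]
\end{theorem}

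\begin{proof}
Let $h\in A^\circ$, and use Lemma \ref{lem:reduce} to choose a frame with $h\in\theta(C)$. We claim that the models $\calX'$ with $h\in A(\calX')$ are exactly the $\calX_\bv$ with $h\in\bigcap\Omega_{v_j}$.

If $h\in\bigcap\Omega_{v_j}$, then parts (i) and (ii) of Lemma \ref{lem:lifts} provide lifts satisfying the hypotheses of Lemma \ref{lem:ample}. Hence $h\in A(\calX_\bv)$.

Conversely, suppose that $z=[x^1,\ldots,x^k]$ has image $h$ and is ample on the central fibre of a model $\calX'$. A large power of any relatively ample line bundle on $\calX'$ has a section vanishing on no component of the central fibre, and the same is then true on $\calX_9$. So this bundle is non-negative on the following nef classes on the components of $\calX_9$: the classes $l$ and $l-e_1$ on $Y_0$, the fibre of each intermediate component, and the classes $l'$ and $l'+e_{18}$ on $Y_k$. By continuity, so is $z$.

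Ampleness is open, so after perturbing the $s_j$ we may assume that these inequalities are strict and that every $x^j\cdot e_i$ is nonzero. Then $s_1<\cdots<s_k$, the lift $x^1$ satisfies the first inequality of \eqref{eq:mov}, and $x^k$ satisfies the second. Hence every $x^j$ satisfies both. By Lemmas \ref{lem:lifts}(iii) and \ref{lem:ample}, the class $z$ is ample on some $\calX_\bv$ with $h\in\bigcap\Omega_{v_j}$. A nearby rational class is ample on both $\calX'$ and $\calX_\bv$, so these models coincide. This proves the claim.

Together with Lemma \ref{lem:walls}, the claim shows that all projective models have nondecreasing shape, and that $A^\circ\cap\bigcap\Omega_{v_j}$ is the disjoint union of the cones $A(\calX')$ over the projective models of shape $\bv$. These cones are nonempty, open, and connected, so they are its connected components.
\end{proof}

\subsection{Tyurin degenerations}

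For $k=1$ we obtain the following answer to the question of \cite{DPT}.

\begin{corollary}\label{cor:tyurin}
An algebraic Tyurin degeneration has a projective model if and only if no root of $P$ is orthogonal to $L$. In that case:
\begin{enumerate}[(i)]
\item it has a projective model of shape $v$ if and only if $L_\bR\cap\Omega_v\ne\emptyset$;
\item the degree $K_{Y_0}^2$ takes at least $\rho-1$ values on its projective models.
\end{enumerate}
\end{corollary}

\begin{proof}
Root hyperplanes are locally finite in $M^+$. So $A^\circ$ is dense in $A$ if no root of $P$ is orthogonal to $L$, and is empty otherwise. The first assertion now follows from Theorem \ref{thm:class} and Lemma \ref{lem:lifts}(iv). The Weyl group of $L$ preserves the open cone $\Omega_v$, and its translates of $A$ are dense in $L_\bR\cap M^+$. This gives (i).

For (ii), choose $h\in A^\circ$ lying in no proper rational subspace of $L_\bR$. The real numbers $a_i(h)$ then span a $\bQ$-vector space of dimension $\rho$. If $h$ lies in $q$ of the cones $\Omega_0,\Omega_1,\Omega_{\overline1},\Omega_2$, then $a_0,a_1,a_2$ span a space of dimension at most $q+1$. Indeed, $q=0$ forces $a_0=a_2=0$, while linear independence forces $q\ge2$. The same holds at the other end. By \eqref{eq:rel}, the spans of $a_0,\ldots,a_8$ and $a_{10},\ldots,a_{18}$ have a nonzero element in common. So if $h$ lies in $n$ cones altogether, then $\rho\le n+1$. The corresponding shapes have distinct degrees, as $\Omega_1\cap\Omega_{\overline1}=\Omega_{17}\cap\Omega_{\overline{17}}=\emptyset$.
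\end{proof}

To produce examples we use a standard consequence of Friedman's smoothing theorem.

\begin{lemma}\label{lem:exist}
Every primitive sublattice $L\subset M$ containing a vector of positive square is the Picard lattice of a Tyurin degeneration with $P=L$.
\end{lemma}

\begin{proof}
Embed an elliptic curve $D$ in two planes, blow up nine points of $D$ in each, and glue along $D$. The Picard group of the resulting surface is the kernel of the map $\psi\colon\xi^\perp\to\Pic^0(D)$ given by the difference of the two restrictions. By varying the embeddings and the points we obtain every homomorphism $\psi$. Choose one whose kernel is the preimage of $L$.

As $\psi(\xi)=0$, the surface is $d$-semistable. By \cite[Theorem 5.10]{Fri83}, its deformation space has a smooth component parametrising smoothings. The singular fibres lie over a smooth divisor, which parametrises the locally trivial $d$-semistable deformations, and any transverse disc gives a Tyurin degeneration. The locus where $L$ remains algebraic is cut out by the periods of a basis of $L$. On the divisor these equations become $\psi|_L=0$, so they have independent differentials there. The locus therefore contains a transverse disc. The Picard lattice of this degeneration contains $L$ and is contained in $P=L$.
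\end{proof}

\begin{corollary}
For each $1\le\rho\le18$ there is a Tyurin degeneration of Picard rank $\rho$ whose projective models realise all $11$ shapes up to reversal.

A Tyurin degeneration with Picard lattice $\langle2n\rangle$ has at most $19$ projective models. The least degree in which $19$ can occur is $2n=920$.
\end{corollary}

\begin{proof}
As $M$ is unimodular, any integers compatible with \eqref{eq:rel} are the products $h\cdot E_i$ for a unique $h\in M$. Take
\[a_0=4,\qquad a_1=\cdots=a_9=1,\qquad a_{10}=35,\qquad a_{16}=1,\]
and all other $a_i=0$. This vector lies in $\Omega_0,\Omega_1,\ldots,\Omega_9$ and in $\Omega_{\overline{17}}$. Now apply Lemma \ref{lem:exist} and Corollary \ref{cor:tyurin} to any primitive sublattice of rank $\rho$ containing it.

If $L=\bZ h$ with $h$ ample, then $A$ is a ray, so there is at most one projective model of each degree $-9\le K_{Y_0}^2\le9$. All $19$ degrees occur exactly when $A^\circ\ne\emptyset$ and
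\[a_1,\ldots,a_{17}\ge1,\qquad a_0>2a_1+a_2,\qquad a_{18}>2a_{17}+a_{16}.\]
The solution $h_0\in C$ with $a_1=\cdots=a_{17}=1$ and $a_0=a_{18}=4$ is primitive. It is represented by $\frac{53}2(l+l')-\sum_{i=1}^{18}(\frac{19}2-i)e_i$, which has square $920$, and it occurs by Lemma \ref{lem:exist}. For any other integral solution $h\in C$, the difference $h-h_0$ is non-negative on every $E_i$. It thus lies in the closure of $M^+$, because $C$ has finite volume \cite{Vin}. Hence $h^2\ge h_0^2$.
\end{proof}

\begin{remark}
Table \ref{tab:examples} gives the result for the four cusps in degree $2$ and the nine cusps in degree $4$, when $P=L$. Up to reversal there are four and eleven possibilities respectively, in agreement with the counts in \cite{Fri84,DJPT}. For $L=M$, the cone $A^\circ$ is the interior of a chamber, which meets each $\Omega_v$ in a nonempty convex set. So there is exactly one projective model of each shape, recovering the main theorem of \cite{DPT}.
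\end{remark}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c||c|c|c|}
\hline
$h^2$ & Nonzero $a_i$ & Shapes & $h^2$ & Nonzero $a_i$ & Shapes\\
\hline
$2$ & $a_0=a_{18}=1$ & $0,18$ & $4$ & $a_2=a_{16}=1$ & $\overline1,\overline{17}$\\
$2$ & $a_8=a_{10}=1$ & $8,10$ & $4$ & $a_8=2,\ a_{17}=1$ & $8$\\
$2$ & $a_7=a_{17}=1$ & $7$ & $4$ & $a_0=2,\ a_{17}=3$ & $0$\\
$2$ & $a_2=1,\ a_{17}=2$ & $\overline1$ & $4$ & $a_8=a_9=a_{10}=1$ & $8,9,10$\\
$4$ & $a_6=a_{18}=1$ & $6,18$ & $4$ & $a_1=a_2=1,\ a_{17}=3$ & $\overline1$\\
$4$ & $a_5=1,\ a_{17}=2$ & $5$ & $4$ & $a_1=a_9=a_{17}=1$ & $9$\\
$4$ & $a_7=a_{11}=1$ & $7,11$ & & &\\
\hline
\end{tabular}
\smallskip
\caption{Projective Tyurin degenerations in degrees $2$ and $4$.}\label{tab:examples}
\end{table}

\section{Degenerations with only projective models}\label{sec:all}

Our second main result identifies the degenerations for which projectivity is automatic.

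\begin{theorem}\label{thm:all}
Let $\calX$ be an algebraic Kulikov degeneration of Type II or III. If $\calX$ has Type II and Picard rank $18$, then every model of $\calX$ is projective. In every other case, a finite sequence of flops takes $\calX$ to a non-projective model.
\end{theorem}

The three cases are proved in the following subsections.

\subsection{Type II, rank $18$}

On any model, choose an ample class on each component of the central fibre. Since the components form a chain, we may rescale these classes one after another so that their degrees agree on the double curves. The result lies in $\widetilde\Lambda_\bR$, which equals $\Pic(\calX)_\bR$ because $L_\bR=\Lambda_\bR$. So the model is projective.

\subsection{Type II, rank less than $18$}

The orthogonal complement $K$ of $L$ in $M$ is nonzero and negative definite. Write $y=y_L+y_K$ for the decomposition of $y\in M_\bR$.

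The lattice $M$ is spanned by isotropic vectors each of which is orthogonal to a root. Indeed, one may take the standard basis $f,f'$ of $H$ and the vectors $f+f'+r$, for $r$ a root in one copy of $E_8$. Choose such a vector $g$ with $g_K\ne0$, and a root $\beta$ orthogonal to it. For large $n$, the root $\alpha=\beta+ng$ has $\alpha_K^2<-2$, and so $\alpha_L^2>0$. After changing its sign if necessary,
\begin{equation}\label{eq:neg}
\alpha\cdot h<0\quad\text{for all }h\in L_\bR\cap M^+.
\end{equation}

Choose $y\in M^+$ orthogonal to $\pm\alpha$ and to no other root. Then $y_L$ lies in $M^+$ and is orthogonal to no root of $L$. By applying an element of the Weyl group of $L$ to $y$ and $\alpha$, which preserves \eqref{eq:neg}, we may assume $y_L\in A$. For small $\epsilon>0$, the vector $y-\epsilon\alpha$ still projects into $A$, and it lies in the interior of a chamber having $\alpha$ as a simple root. Applying Lemma \ref{lem:reduce} to this vector gives a frame with $\alpha=\theta(E_i)$ for some $i$.

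We have $E_i=e-e'$, where the edges $e$ and $e'$ lie immediately to the left and right of some shape $v$. On $\calX_v$, this class restricts to a $(-1)$-curve on each end and to a fibre on each intermediate component. Any $h\in A(\calX_v)$ would therefore satisfy $h\cdot\alpha>0$, contrary to \eqref{eq:neg}. So $\calX_v$ is not projective.

\subsection{Type III}

The dual complex of a Type III central fibre triangulates the sphere, and each normalised component is a rational surface $V$ with an anticanonical cycle $D$. An \emph{elementary modification} is the flop of an interior $(-1)$-curve, as in \ref{sec:flops}(a), or of a smooth double curve having square $-1$ on both sides. The second kind contracts boundary curves and blows up nodes of the boundary. Components may intersect themselves during a sequence of such modifications, but those of our final model will be smooth.

We use the following facts about $d$-semistable Type III surfaces, from Friedman and Scattone \cite[Theorems 0.5 and 0.6]{FS}; see also \cite[Section 2]{HL}, \cite[Section 7]{AE}, and the introduction to \cite{Laza}.
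\begin{itemize}
\item Such a surface has $2nk^2$ triple points for some $n\ge1$, where the \emph{index} $k$ is the divisibility of the logarithm of monodromy. Two surfaces with the same $n$ and $k$ are connected by a finite sequence of locally trivial deformations and elementary modifications.
\item A triangulation without loops, with all valencies at most $6$, is the dual complex of such a surface in \emph{minus-one form}, meaning that every double curve has square $-1$ on both sides. Its index is the largest $k$ for which the triangulation is the standard subdivision of another, with each triangle cut into $k^2$ pieces.
\end{itemize}

The next lemma lets us perform on $\calX$ the modifications found on a deformation of $X_0$.

\begin{lemma}\label{lem:transport}
Let $(V,D)$ and $(V',D')$ be deformation equivalent anticanonical pairs, and let $E'\subset V'$ be an interior $(-1)$-curve. Then $V$ contains an interior $(-1)$-curve $E$, meeting the corresponding boundary component, such that the pairs obtained by contracting $E$ and $E'$ are deformation equivalent.
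\end{lemma}

\begin{proof}
We may assume that both pairs are fibres of a family over a disc. By semicontinuity, each class is effective either on all fibres or on only countably many. The class $\varepsilon$ of $E'$ is effective on all fibres, because $(-1)$-curves deform. It is not a sum of two nonzero effective classes on $V'$, so the same holds away from countably many fibres. Thus $\varepsilon$ is an interior $(-1)$-curve over an open set with countable complement. This set is connected, so the resulting contractions are all deformation equivalent.

Suppose that $\varepsilon\cdot\Gamma<0$ for an interior $(-2)$-curve $\Gamma\subset V$. Then $\Gamma$ does not deform. Flopping it leaves the fibres unchanged, and replaces $\varepsilon$ on $V$ by an effective class of smaller degree with respect to a fixed ample divisor. After finitely many flops there is no such $\Gamma$.

Since $\varepsilon^2<0$, there is still an irreducible curve $E\subset V$ with $\varepsilon\cdot E<0$ and $E^2<0$. It is not a boundary component, as $\varepsilon$ is non-negative on those, so it is an interior $(-1)$-curve. It deforms to nearby fibres on which $\varepsilon$ is irreducible, so its class is $\varepsilon$. Contracting it in the family proves the lemma.
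\end{proof}

Call two surfaces glued from anticanonical pairs \emph{similar} if their dual complexes can be identified so that corresponding pairs, with their labelled boundaries, are deformation equivalent. We do not require $d$-semistability here. If $X_0$ is similar to $Z$, and $Z'$ is an elementary modification of $Z$, then a flop of $\calX$ has central fibre similar to $Z'$. For interior curves this follows from Lemma \ref{lem:transport}. For double curves it holds because the boundary blow-ups and blow-downs can be made in families.

It therefore suffices, for each $n$ and $k$, to find a surface with these invariants and to modify a similar surface until its self-intersection numbers rule out projectivity.
\smallskip

We first construct a triangulation with $2n$ triangles and a simple cycle $\gamma$ of edges. For $n=1$, glue two triangles along their common boundary $\gamma$. For $n\ge2$, write $n=w_1+\cdots+w_r$ using a sequence of the form
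\[(3,\ldots,3),\qquad(2,3,\ldots,3),\qquad\text{or}\qquad(2,3,\ldots,3,2),\]
where the last two forms need not contain a $3$. Draw $r$ parallels on the sphere, with $w_i$ vertices on the $i$th, and join the first and last to the poles. Triangulate each band using $w_i+w_{i+1}$ edges, distributed as evenly as possible on both sides. Let $\gamma$ be the first parallel with three vertices, or the first parallel if there is none. At each vertex of $\gamma$ there are then one or two edges on each side of $\gamma$.

In all cases there are no loops, all valencies are at most $6$, and some vertex of $\gamma$ has valency less than $6$. There are also two adjacent vertices of valency less than $6$; for $n\ge2$, take a pole and a suitable neighbour.

Now cut each triangle into $k^2$ pieces, and let $Z$ be a corresponding surface in minus-one form. The new vertices of $\gamma$ have two edges on each side. Two vertices of valency less than $6$ are now joined by a straight path of length $k$. In a $k'$-fold subdivision any such path has length divisible by $k'$, so $Z$ has index exactly $k$.

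Replace each component of $Z$ by a general deformation. This has no interior $(-2)$-curves \cite{GHK}, so a component of valency $m$ becomes a del Pezzo surface of degree $m$ with a cycle of $m$ lines. Let $V_i$ be the components along $\gamma$, indexed cyclically, and let $B_i\subset V_i\cap V_{i+1}$ be the double curves given by its edges. Each $V_i$ has a conic bundle with $B_{i-1}$ and $B_i$ as sections:
\begin{itemize}
\item for $m=5,6$, a fibre is the sum of two boundary curves lying on the same side of $\gamma$;
\item for $m=4$, a fibre is the boundary curve on one side of $\gamma$ plus an interior line meeting it;
\item for $m=2$, blow down to $\bP^2$ with $B_i$ exceptional, and take the lines through its image.
\end{itemize}
The other boundary curves lie in fibres. So all triple points on $V_i$ lie in two fibres, each of which meets both sections at triple points. There are $8-m$ reducible fibres. Hence some component along $\gamma$, say $V_1$, has a reducible fibre containing no triple point.

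The component of this fibre meeting $B_1$ is an interior $(-1)$-curve. Flopping it blows up $V_2$ at a point of $B_1$, creating a reducible fibre of $V_2$ with no triple point. The component of that fibre meeting $B_2$ may be flopped in turn, and so on indefinitely. After three circuits of $\gamma$ the dual complex is unchanged, and on every $V_i$ we have
\[B_i^2=2,\qquad B_{i-1}^2=-4,\qquad B_i\cdot B_{i-1}\le2.\]

Thus $\calX$ has a model, obtained by flops and with smooth components, in which these relations hold. On its component $V_i$, with boundary $D$, Riemann--Roch gives
\[\chi(B_i-B_{i-1})=1+B_i^2-B_i\cdot B_{i-1}\ge1,\]
while $h^2(B_i-B_{i-1})=h^0(-B_i-(D-B_{i-1}))=0$. So $B_i-B_{i-1}$ is a nonzero effective class. An ample line bundle on the central fibre would have larger degree on $B_i$ than on $B_{i-1}$ for every $i$, which is impossible around a cycle. This model is not projective, and the proof of Theorem \ref{thm:all} is complete. \qed

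\end{document}
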